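\documentclass[reqno,a4paper,oneside,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Geodesic scattering on hyperboloids of arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the geodesic scattering on all hyperboloids in Euclidean space, of any signature and with equal semi-axes allowed. We give an algebraic criterion for a geodesic to be trapped and construct the geodesic of the neck to which it converges. Off the critical level of the integrals, singular spectral curves included, the scattering map is shown to be a reflection composed with the time-one flow of a single abelian integral.

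We also compute the mean number of crossings of each coordinate hyperplane, and prove that the rotation numbers are global coordinates on every chamber of regular values of the integrals. This extends and strengthens the results of Veselov and Wu.
\end{abstract}

\maketitle

\section{Introduction}

Jacobi's integration of the geodesic flow on an ellipsoid \cite{Jac} received its modern form in the work of Moser \cite{M1,M2} and Kn\"orrer \cite{Kn}. The same algebra applies to a hyperboloid, but there a typical geodesic leaves every compact set, so the dynamical problem is one of scattering. For the ruled quadrics in $\mathbb R^3$ the subject goes back to Hadamard \cite{H}. Audin \cite{Au} studied the Liouville tori attached to real quadrics, and Veselov \cite{V} noticed that Kn\"orrer's time continues the motion through infinity.

The strongest results on the scattering known to us are due to Veselov and Wu \cite{VW}. Their main theorem concerns the one-sheeted hyperboloid with distinct semi-axes. It says that the sign of one integral $F_0$ decides whether a geodesic passes through the neck, is reflected, or tends to a geodesic of the neck. For a smooth spectral curve they also relate the two asymptotic velocities by a shift in the real Abel coordinates, and they discuss the two-sheeted case.

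In this paper we consider the general hyperboloid
\begin{equation}\label{H}
\mathcal H=\{x\in\mathbb R^{n+1}:(Bx,x)=1\},\qquad B^{-1}=A=\mathrm{diag}(a_0,\dots,a_n),
\end{equation}
$$
a_0\le\dots\le a_{m-1}<0<a_m\le\dots\le a_n,\qquad n\ge2,\quad 1\le m\le n.
$$
The one-sheeted and two-sheeted hyperboloids are the extreme cases $m=1$ and $m=n$. The {\it neck} is the ellipsoid cut out by $x_0=\dots=x_{m-1}=0$. Geodesics $x(s)$ have unit speed, and $y=x'$. We call a geodesic {\it trapped} if it is bounded for $s\ge0$, and {\it scattering} if it is unbounded in both directions. We ask three questions.

\medskip
{\it Question 1. Which geodesics are trapped, and to what do they converge?}

{\it Question 2. Is there a formula for the outgoing asymptote, its position included, which remains valid when the spectral curve degenerates?}

{\it Question 3. How many times does a geodesic cross each coordinate hyperplane? Do its rotation numbers determine its integrals?}
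\medskip

The answers use Moser's generating function of the integrals,
\begin{equation}\label{Phi}
\Phi_z=G_zK_z-V_z^2,
\end{equation}
$$
G_z=1+(R_zx,x),\quad V_z=(R_zx,y),\quad K_z=(R_zy,y),\quad R_z=(z-A)^{-1},
$$
all regarded as rational functions of $z$. The derivative $J=\partial_z\Phi_z|_{z=0}$ is the Joachimsthal integral. The residue of $\Phi_z$ at a simple eigenvalue $a_k$ is
$$
F_k=y_k^2+\sum_{j\ne k}\frac{(x_ky_j-x_jy_k)^2}{a_k-a_j}.
$$
We call a geodesic {\it critical} if $\Phi_z$ has no poles on the half-line $z<0$. It is then negative there (Lemma \ref{signs}).

\begin{Theorem}\label{A}
The geodesic with initial data $(x,y)$ is trapped if and only if it is critical and
\begin{equation}\label{plus}
V_\zeta=+\sqrt{-\Phi_\zeta}\quad\text{at every negative zero $\zeta$ of }G_z.
\end{equation}
In that case at most $m$ applications of the algebraic map \eqref{step} below produce a geodesic $\tilde x$ of the neck with
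$$
|x(s)-\tilde x(s)|+|x'(s)-\tilde x'(s)|=O(e^{-\delta s}),\qquad s\to+\infty,
$$
for some $\delta>0$. Every other geodesic has an asymptote as $s\to+\infty$.
\end{Theorem}

For distinct $a_k$ and a point off the coordinate hyperplanes the criterion reads: $F_0=\dots=F_{m-1}=0$ and all negative elliptic coordinates increase. We will see that for $1<m<n$, in contrast to \cite{VW}, one level of the integrals can carry both trapped and scattering geodesics.

The asymptotes are oriented lines $x+ty$. They belong to the manifold
$$
\Lambda=\{|y|=1,\ (By,y)=0,\ (Bx,y)=0\}/(x\sim x+ty),
$$
which has the symplectic form $\Omega=\sum dy_k\wedge dx_k$. The {\it scattering map} $S$ sends the incoming asymptote of a scattering geodesic to the outgoing one. It is the identity for $J=0$, when the geodesic is a straight line. We define the Hamiltonian field of a function $f$ by $\Omega(X_f,\cdot)=-df$.

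\begin{Theorem}\label{B}
Let $e\ne0$ be real and not an eigenvalue of $A$. On the open set $U_e=\{eJ<0,\ \Phi_e>0\}\subset\Lambda$ the scattering map is defined and equals
\begin{equation}\label{main}
S=\sigma_e\circ\exp X_{W_e},\qquad W_e=\sgn(e)\,\re\int_0^e\sqrt{-\Phi_z}\,dz.
\end{equation}
Here the path lies in the upper half-plane, the root is the principal one, and $\sigma_e$ changes the sign of those coordinates for which $a_k$ lies between $0$ and $e$. The sets $U_e$ contain the asymptotes of all non-critical geodesics with $J\ne0$. For $m=1$ and $m=n$ these are all the scattering geodesics other than straight lines.
\end{Theorem}

For the last question write
$$
\Phi_z=\frac{z\,c(z)}{a(z)},\qquad a(z)=\prod_{k=0}^n(z-a_k),\qquad c(z)=\prod_{i=1}^{n-1}(z-c_i),
$$
with $c_1\le\dots\le c_{n-1}$. A level of the integrals is {\it regular} if the $2n+1$ numbers $0,a_k,c_i$ are distinct. A {\it chamber} is the set of regular levels with given signs of $J,F_0,\dots,F_n$.

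On a regular level put $\varepsilon=\sgn J$, let $E_0<\dots<E_{2n}$ be the numbers $0,\varepsilon/a_k,\varepsilon/c_i$, and call the $n$ intervals $[E_{2i-1},E_{2i}]$ {\it gaps}. The normalised {\it quasi-momentum} is
\begin{equation}\label{kappa}
\kappa(u)=\int_{E_0}^u\frac{q(v)\,dv}{\sqrt{T(v)}},\qquad T(v)=\prod_{i=0}^{2n}(v-E_i),\qquad \im u\ge0.
\end{equation}
The polynomial $q$ of degree $n$ is fixed by requiring that the integral over every gap vanishes and that $\kappa(0)=1$. One gap has an end at $0$. The values of $\kappa$ at the ends of the other $n-1$ gaps will be called the {\it rotation numbers}.

\begin{Theorem}\label{C}
Let the $a_k$ be distinct.

(i) On a regular level, the mean number of crossings of the hyperplane $x_k=0$, taken over any Liouville torus of incoming asymptotes, is $\kappa(\varepsilon/a_k)$. If $Ja_k<0$ there is at most one crossing, so this number is the probability of transmission. The rotation numbers are the mean numbers of oscillations of the $n-1$ bounded elliptic coordinates on $\mathcal H$.

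(ii) The map from $(c_1,\dots,c_{n-1})$ to the rotation numbers is an analytic diffeomorphism of each chamber onto an open subset of $\mathbb R^{n-1}$.
\end{Theorem}

For $m=1$ the number $\kappa(\varepsilon/a_0)$ is $1$ or $0$ according to the sign of $F_0$, which is the alternative found in \cite{VW}. Part (ii) is a global twist property of $S$. Its counterpart for the billiard inside an ellipsoid was explored by Casas and Ram\'irez-Ros \cite{CR}, and injectivity in that problem was proved by Dragovi\'c and Radnovi\'c \cite{DR} using extremal polynomials. Our proof of injectivity uses the argument principle instead.

Section 2 collects the classical material in the form we need. Theorem \ref{A} is proved in section 3, Theorem \ref{B} in section 4, and Theorem \ref{C} in sections 5 and 6. In section 7 we recover the main theorem of \cite{VW} and look more closely at surfaces.

\section{Lines and confocal quadrics after Moser}

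The constructions of this section are due to Moser \cite{M1,M2}. For the position of the roots see also Audin \cite{Au}.

The geodesics satisfy $x''=-\lambda Bx$ with $\lambda=(By,y)/|Bx|^2$. The identity $R_zB=(R_z+B)/z$ gives
\begin{equation}\label{GVK}
G_z'=2V_z,\qquad V_z'=K_z-\lambda G_z/z,\qquad K_z'=-2\lambda V_z/z,
\end{equation}
so $\Phi_z$ is conserved. Since $G_0=V_0=0$ along a geodesic, we have $\Phi_0=0$ and
$$
J=|Bx|^2(By,y),\qquad \lambda=J/|Bx|^4.
$$
The function $\lambda$ is bounded, because $1=(ABx,Bx)\le a_n|Bx|^2$.

Let $\mu_0\le\dots\le\mu_n$ be the eigenvalues of $M=A-x\otimes x$, that is, the elliptic coordinates of $x$. Let $\gamma_0\le\dots\le\gamma_{n-1}$ be the eigenvalues of the compression of $M$ to $y^\perp$. The formulas for a rank one perturbation give
\begin{equation}\label{M}
a(z)G_z=\prod_{j=0}^n(z-\mu_j),\qquad
\Phi_z=G_z\,\big((z-M)^{-1}y,y\big)=\frac{\prod_j(z-\gamma_j)}{a(z)},
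\end{equation}
and by Cauchy interlacing
\begin{equation}\label{inter}
a_j,\gamma_j\in[\mu_j,\mu_{j+1}]\quad(j<n),\qquad \mu_n\le a_n.
\end{equation}
We have $MBx=0$ and $Bx\perp y$. Hence $\mu_m=0$, and the $\gamma_j$ are the numbers $0,c_1,\dots,c_{n-1}$.

If the $\mu_j$ are distinct, then by \eqref{M} the squared components of $y$ in an eigenbasis of $M$ are the residues of $c(z)/\prod_{j\ne m}(z-\mu_j)$. So every sequence $c_i$ which strictly interlaces the non-zero $\mu_j$ is realised by a unit tangent vector at $x$. In particular, regular levels exist when the $a_k$ are distinct.

The poles of $\Phi_z$ have order at most two. At an eigenvalue $b$ of $A$ the coefficient of $(z-b)^{-2}$ is
\begin{equation}\label{gram}
|x_{(b)}|^2|y_{(b)}|^2-(x_{(b)},y_{(b)})^2\ge0,
\end{equation}
where the subscript denotes the projection to the eigenspace.

\begin{Lemma}\label{signs}
(i) For a critical geodesic $m<n$, $J>0$, and $\Phi_z<0$ for all $z<0$.

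(ii) For a non-critical geodesic with $J\ne0$ there is a real $e$, not an eigenvalue of $A$, with $eJ<0$ and $\Phi_e>0$.

(iii) For non-real $z$ we have $-\Phi_z\notin(-\infty,0]$.
\end{Lemma}

\begin{proof}
(i) By \eqref{inter}, $\gamma_j\ge a_m>0$ for $j>m$. So at most $m+1$ of the $n$ numbers $\gamma_j$ are non-positive. In the critical case they must be exactly $a_0,\dots,a_{m-1},0$. Thus $m<n$, the zero of $\Phi_z$ at $0$ is simple, and there are no negative zeros. It remains to note that $\Phi_z\sim1/z$ at infinity.

(ii) If $J<0$ take $e>a_n$. If $J>0$ take $e$ near a negative pole. By \eqref{gram}, $\Phi_z$ is positive on at least one side of it.

(iii) Write $-\Phi_z=(a_n-z)^{-1}\prod_{j<n}(z-\gamma_j)/(z-a_j)$. Up to sign, the arguments of the factors are the angles subtended at $z$ by the ray $[a_n,\infty)$ and by the segments joining $a_j$ to $\gamma_j$. By \eqref{inter} these sets do not overlap, so the sum of the angles is less than $\pi$.
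\end{proof}

Put $P(z)=-z\,c(z)a(z)$. On a regular level \eqref{inter} shows that $P$ is negative exactly between $a_j$ and $\gamma_j$ ($j<n$) and to the right of $a_n$. Hence $\{P\ge0\}$ consists of disjoint closed intervals
$$
I_0<I_1<\dots<I_n,\qquad \mu_j\in I_j,
$$
of which only $I_0$ is unbounded. The point $0$ is the right end of $I_m$ if $J>0$, and its left end if $J<0$. The point $a_k$ is the right end of $I_k$ if $F_k>0$, and the left end of $I_{k+1}$ if $F_k<0$. In particular, the order of the numbers $0,a_k,c_i$ is constant on a chamber.

The function $\Phi_z$ is invariant under $x\mapsto x+ty$. It is therefore defined on the symplectic manifold $(\mathcal L,\Omega)$ of all oriented lines. The joint levels of the $\Phi_z$ in $\mathcal L$ are compact, since the coefficient of $z^{-2}$ at infinity is $(Ay,y)+|x|^2-(x,y)^2$. The Hamiltonian field $X$ of $\Phi_0/2$ is
\begin{equation}\label{X}
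\dot x=-G_0By+V_0Bx,\qquad \dot y=K_0Bx-V_0By.
\end{equation}
The set $Z=\{\Phi_0=0\}$ is the disjoint union of $\Lambda$ and the set of tangent lines to $\mathcal H$ with $(By,y)\ne0$. At the point of tangency \eqref{X} becomes $\dot x=0$, $\dot y=-(By,y)Bx$. So the trajectories of $X$ in $Z\setminus\Lambda$ are the families of tangent lines of the geodesics with $J\neq0$, and the time $\tau$ of $X$ satisfies
\begin{equation}\label{time}
ds/d\tau=|Bx|^2.
\end{equation}
Up to a constant factor $\tau$ is Kn\"orrer's time \cite{Kn}. This description applies to ellipsoids as well.

\section{Trapped geodesics}

We begin with a consequence of convexity.

\begin{Lemma}\label{dich}
Let $J\ne0$. A coordinate $x_k\not\equiv0$ with $Ja_k<0$ has at most one zero. As $s\to+\infty$, exactly one of the following holds.

(a) $|x|$ grows linearly, and the tangent line tends to a line of $\Lambda$, which is an asymptote.

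(b) The geodesic is trapped and critical. For every $k<m$ with $x_k\not\equiv0$ we have $x_ky_k<0$ on $\mathbb R$, and for some $\delta>0$ and all $s\ge0$
$$
y_k/x_k\le-\delta,\qquad |x_k|+|y_k|=O(e^{-\delta s}).
$$
\end{Lemma}

\begin{proof}
If $Ja_k<0$, then $x_k''=v_kx_k$ with $v_k=-\lambda/a_k>0$. For $x_k\not\equiv0$ the product $x_ky_k$ strictly increases, so $x_k$ has at most one zero. Moreover, either $x_ky_k<0$ on $\mathbb R$, or $|x_k|$ is eventually convex and increasing. In the latter case $|x|$ grows linearly and $|x''|=|J||Bx|^{-3}=O(s^{-3})$. Then $y=y^++O(s^{-2})$, the vector $x-sy$ converges, and $(By,y)=J/|Bx|^2\to0$. This is (a).

Suppose that this happens for no $k$ with $Ja_k<0$. Then these coordinates are bounded for $s\ge0$, and by \eqref{H} so are the others. Hence $v_k\ge\delta^2>0$ for $s\ge0$. The negative function $h=y_k/x_k$ satisfies $h'\ge\delta^2-h^2$. If it ever exceeded $-\delta$ it would reach zero, so $h\le-\delta$. Thus $x_k$ and $y_k'=v_kx_k$ are $O(e^{-\delta s})$, and therefore so is $y_k$.

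For $J<0$ this would give $x_m,\dots,x_n\to0$, contradicting \eqref{H}. So $J>0$. The coefficients of the principal part of $\Phi_z$ at a negative eigenvalue $b$ are conserved polynomials in $(x,y)$ which vanish when $x_{(b)}=y_{(b)}=0$. Letting $s\to\infty$ shows that they are zero.
\end{proof}

Straight lines are neither trapped nor critical. So to prove Theorem \ref{A} it remains to consider a critical geodesic.

By \eqref{gram}, $x_{(b)}$ and $y_{(b)}$ are collinear for each $b<0$. Since $x_{(b)}''=-\lambda x_{(b)}/b$, the vector $x_{(b)}$ stays on a fixed line. We rotate the eigenspaces accordingly and discard the coordinates $x_k\equiv0$ with $k<m$. This does not change $G,V,K$. If no negative eigenvalue is left, the geodesic lies in the neck, $G_z>0$ for $z<0$, and there is nothing to prove. We may therefore assume that
\begin{equation}\label{red}
a_0<\dots<a_{m-1}<0,\qquad x_k\not\equiv0\quad(k<m).
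\end{equation}

\begin{proof}[Proof of the criterion \eqref{plus}]
While $x_0\cdots x_{m-1}\ne0$, the negative zeros of $G_z$ are the $\mu_k$ with $k<m$, and
$$
\mu_0<a_0<\mu_1<\dots<\mu_{m-1}<a_{m-1}<\mu_m=0.
$$
By \eqref{GVK} and Lemma \ref{signs},
\begin{equation}\label{mu}
\mu_k'=\frac{2V_{\mu_k}}{|R_{\mu_k}x|^2},\qquad V_{\mu_k}=\pm\sqrt{-\Phi_{\mu_k}}\ne0.
\end{equation}

Consider now a moment when $x_k=0$ for some $k<m$. Then $y_k\ne0$, so $K_z$ has a simple pole at $a_k$, while $G_z$, $V_z$ and $\Phi_z$ are regular there. Hence $G_{a_k}=0$ and
\begin{equation}\label{focal}
-\Phi_{a_k}=V_{a_k}^2+y_k^2\sum_{j\ne k}\frac{x_j^2}{(a_k-a_j)^2}>V_{a_k}^2.
\end{equation}
So at such a moment \eqref{plus} fails. Also $a_k$ is a double root of $a(z)G_z$, which means that $\mu_k=\mu_{k+1}=a_k$.

Suppose that \eqref{plus} holds at $s=0$. Then $x_0\cdots x_{m-1}\neq0$ at $s=0$, and by \eqref{mu} all of $\mu_0,\dots,\mu_{m-1}$ increase until the first zero of some $x_k$, $k<m$. At that zero we would have $a_k=\mu_{k+1}\ge\mu_{k+1}(0)>a_k$. So there is no such zero, and $\mu_0$ increases for all $s\ge0$. Therefore $|x|^2=\operatorname{tr}A-\sum\mu_j$ is bounded.

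Conversely, let the geodesic be trapped. By Lemma \ref{dich} the $x_k$ with $k<m$ never vanish and tend to zero. Thus $\mu_k<a_k$, $\mu_k\to a_k$, and $\mu_k'$ has constant sign. This sign must be positive, which is \eqref{plus}.
\end{proof}

For $n-m\ge2$ the neck may carry unstable closed geodesics, so convergence to the neck does not by itself give convergence to a single geodesic. We construct the limit by removing the coordinates one at a time. The step is a geometric analogue of the removal of a soliton by a Darboux transformation.

Let the geodesic be trapped, assume \eqref{red} and fix $k<m$. The tangent line meets the hyperplane $x_k=0$ at the point $\xi=x-(x_k/y_k)y$, which is bounded for $s\ge0$ by Lemma \ref{dich}. The argument leading to \eqref{focal} applies to the pair $(\xi,y)$. It shows that $\xi$ lies on the focal quadric
$$
Y=\Big\{\xi_k=0,\ \sum_{j\ne k}\frac{\xi_j^2}{a_j-a_k}=1\Big\},
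$$
and that
$$
-\Phi_{a_k}=(\nu,y)^2+y_k^2|\nu|^2,\qquad \nu_k=0,\quad \nu_j=\frac{\xi_j}{a_k-a_j}\quad(j\ne k).
$$
The vector $\nu$ and the basis vector $\mathbf e_k$ span the normal plane of $Y$. Since $y_k\to0$, we have $(\nu,y)\ne0$ for large $s$. We rotate the normal component of $y$ onto the nearer of the directions $\pm\nu$:
\begin{equation}\label{step}
\beta(\xi,y)=(\xi,\tilde y),\qquad
\tilde y=y-y_k\mathbf e_k+\frac{\sgn(\nu,y)\sqrt{-\Phi_{a_k}}-(\nu,y)}{|\nu|^2}\,\nu.
\end{equation}

\begin{prop}
For large $s$ the map $\beta$ takes the tangent lines of $x(s)$ to the tangent lines of a geodesic $\tilde x$ of $\mathcal H\cap\{x_k=0\}$. For a suitable origin of its length parameter, $|x-\tilde x|+|x'-\tilde x'|=O(e^{-\delta s})$.
\end{prop}

\begin{proof}
Both $\mathbf e_k$ and $\nu$ are eigenvectors of $A-\xi\otimes\xi$ with eigenvalue $a_k$. So the rotation commutes with this matrix. The identity $\Phi_z=G_z((z-M)^{-1}y,y)$ holds at any point of a line, and therefore $\beta$ preserves $\Phi_z$.

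Let $\Sigma\subset\mathcal L$ be the hypersurface of lines $(\xi,y)$ with $\xi\in Y$ and $y_k(\nu,y)\ne0$. The map $\beta$ is a submersion from $\Sigma$ to the space of lines of the hyperplane. Indeed, $\xi$ and the projection of $\tilde y$ to $T_\xi Y$ are local coordinates on that space, and $y$ has the same projection. For the same reason $(\tilde y,d\xi)=(y,d\xi)$, so $\beta^*\Omega=\Omega|_\Sigma$.

Our trajectory of $X$ lies in $\Sigma$ for large $s$. Along it, for all $v\in T\Sigma$,
$$
\Omega(\beta_*X,\beta_*v)=\Omega(X,v)=-\tfrac12d\Phi_0(v)=-\tfrac12d\Phi_0(\beta_*v).
$$
Hence its image is a trajectory of the field \eqref{X} of the hyperplane, with the same time $\tau$ and with $\Phi_0=0$.

We have $|\tilde y-y|\le\sqrt2|y_k|=O(e^{-\delta s})$, and $(By,y)=J/|Bx|^2$ is bounded away from zero. So the new lines touch the quadric at the points
$$
\tilde x=\xi-\frac{(B\xi,\tilde y)}{(B\tilde y,\tilde y)}\,\tilde y=x+O(e^{-\delta s}),
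$$
which trace a geodesic. By \eqref{time} its length parameter satisfies
$$
d\tilde s/ds=|B\tilde x|^2/|Bx|^2=1+O(e^{-\delta s}).
$$
We can thus choose its origin so that $\tilde s-s=O(e^{-\delta s})$.
\end{proof}

The geodesic $\tilde x$ is again trapped. After at most $m$ steps we reach the neck, and Theorem \ref{A} is proved.

\begin{Corollary}
Let $m<n$, let the $a_k$ be distinct, and let $x\in\mathcal H$ have no zero coordinates. Then critical directions at $x$ exist. They come in families of $2^m$ with equal integrals. In each family one direction is trapped, one is trapped after reversal of time, and the other $2^m-2$ are scattering.
\end{Corollary}

\begin{proof}
The values $c_i=a_{i-1}$, $i\le m$, extend to a sequence strictly interlacing the non-zero $\mu_j$, so they are realised at $x$. Now change the signs of the components of $y$ along the eigenvectors $R_{\mu_k}x$, $k<m$, of $M$. This preserves $\Phi_z$ and produces all choices of signs in \eqref{mu}.
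\end{proof}

\section{The scattering map}

On $\Lambda$ we have $K_0=V_0=0$ and $J=-G_0|By|^2$. Near a line of $\Lambda$ with $J\ne0$ the equation of $Z$ is $K_0=V_0^2/G_0$, so $\Lambda$ is cut out in $Z$ by $V_0=0$. By \eqref{X}, $\dot V_0=-J$ on $\Lambda$. Thus $X$ is transversal to $\Lambda$ in $Z$ wherever $J\ne0$.

By \eqref{time} and Lemma \ref{dich}, an escaping end of a geodesic takes finite time $\tau$ (as observed in \cite{V}), while a trapped end takes infinite time. It follows that every line of $\Lambda$ with $J\ne0$ is the incoming asymptote of exactly one geodesic, and that $S$ is the first return map of $X$ to $\Lambda$. By transversality, for $J\ne0$ the map $S$ is a local diffeomorphism with an open domain, and it depends continuously on $A$.

We first study a regular level. Its geodesics are not critical, so all of them scatter. Write
$$
c(z)=z^{n-1}+\sum_{r=1}^{n-1}h_rz^{r-1}.
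$$
On the real curve $w^2=P(z)$ put $p=w/(2a(z))$, so that $4p^2=-\Phi_z$. Let $\alpha_j$ be the component over $I_j$, oriented by $p\,dz$. Define
$$
\omega_r=\frac{\partial p}{\partial h_r}\,dz=-\frac{z^rdz}{4w},\qquad
\eta_r=\frac{\partial\sqrt{-\Phi_z}}{\partial h_r}\,dz=-\frac{z^rdz}{2a(z)\sqrt{-\Phi_z}},
$$
and the actions $\mathcal A_j=\int_{I_j}\sqrt{-\Phi_z}\,dz$ for $j\ge1$. Then $\int_{\alpha_j}\omega_r=\int_{I_j}\eta_r$, and for $j\ge1$ this equals $\partial\mathcal A_j/\partial h_r$.

By Lemma \ref{signs}(iii), $\eta_r$ is holomorphic in the upper half-plane. It is $O(|z|^{-3/2})dz$ at infinity, real on the $I_j$, and imaginary on the rest of the axis. The real part of Cauchy's theorem gives
\begin{equation}\label{cauchy}
\sum_{j=0}^n\int_{I_j}\eta_r=0.
\end{equation}

Following \cite{VW}, we use the real Abel map on the product of the ovals $\alpha_j$, $j\ne0,m$. Let $\varphi_j$ be a positively oriented coordinate of period one on $\alpha_j$. For points $D_j\in\alpha_j$ put
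$$
\theta_r=\sum_{j\ne0,m}\int^{D_j}\omega_r,\qquad
\Pi=\Big(\frac{\partial\mathcal A_j}{\partial h_r}\Big)_{r,\ j\ne0,m},\qquad \psi=\Pi^{-1}\theta.
$$
The Jacobian $\det(\partial\theta/\partial\varphi)$ is a Vandermonde determinant times non-vanishing factors, so it has no zeros. Its integral over the torus is $\det\Pi$, which is therefore non-zero. Thus the $\mathcal A_j$, $j\ne0,m$, may replace $h$ as local parameters. Since $\psi-\varphi$ is $\mathbb Z^{n-1}$-periodic, $\varphi\mapsto\psi$ is a proper local diffeomorphism of $\mathbb R^{n-1}$, and hence a diffeomorphism.

Let $\hat G,\hat V,\hat K$ be the polynomials $aG,aV,aK$. They satisfy $\hat V^2-\hat G\hat K=P$. To a point of a geodesic we attach the points
$$
D_j=(\mu_j,w_j)=(\mu_j,\hat V(\mu_j))\in\alpha_j,\qquad j\ne m.
$$
To find their limits at an end of the geodesic, write its point as $x+ty$, where $(x,y)$ converges and $|t|\to\infty$. The first two polynomials at $x+ty$ are $\hat G+2t\hat V+t^2\hat K$ and $\hat V+t\hat K$. At a root of the former the latter equals $-\hat V-\hat G/t$. Hence $\mu_0\to-\infty$, and the remaining $D_j$ tend to the points
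\begin{equation}\label{DL}
D_j=(\mu_j,-\hat V(\mu_j)),\qquad \hat K(\mu_j)=0,\qquad j\ne0,m,
\end{equation}
computed on the asymptote. We use \eqref{DL} to define $\varphi$ and $\psi$ on $\Lambda$.

\begin{prop}\label{shift}
On a regular level in $\Lambda$, the Hamiltonian flow of a function $f(h)$ preserves $h$ and moves $\psi_j$ with velocity $\partial f/\partial\mathcal A_j$. The increment of $\psi_j$ along a whole geodesic is
\begin{equation}\label{rho}
\rho_j=\frac{\partial(\mathcal A_1+\dots+\mathcal A_n)}{\partial\mathcal A_j}=1+\frac{\partial\mathcal A_m}{\partial\mathcal A_j},\qquad j\ne0,m.
\end{equation}
\end{prop}

\begin{proof}
The manifold $\Lambda$ is the cotangent bundle of $C=\{|y|=1,\ (By,y)=0\}$, with the canonical form $-(x,dy)$. We have
\begin{equation}\label{yk}
y_k^2=\frac{\hat K(a_k)}{\partial_za(a_k)},\qquad \hat K(z)=z\prod_{j\ne0,m}(z-\mu_j).
\end{equation}
So the $\mu_j$ are coordinates on $C$ in each open orthant, and $\partial y/\partial\mu_j=\frac12R_{\mu_j}y$. This gives $-(x,dy)=\sum p(D_j)\,d\mu_j$. Where all $y_k$ and $p(D_j)$ are non-zero, the generating function $\sum\int^{\mu_j}p\,dz$ shows that $(\theta,h)$ are canonical coordinates. The first claim follows on this dense set, and then everywhere by continuity.

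Along a geodesic, \eqref{GVK} gives the Dubrovin equations
$$
\mu_j'=-2w_j/\partial_z\hat G(\mu_j),\qquad j\ne m.
$$
When $w_j=0$ we have $w_j'=\hat K(\mu_j)$. This is non-zero, since $\hat K\,\partial_z\hat G=-\partial_zP$ at that point. Also $\partial_zG_z<0$, so each $D_j$ moves in the positive direction without stopping. In particular $D_0$ runs through $\alpha_0$ exactly once.

The identity $\sum_j\mu_j^r/\partial_z\hat G(\mu_j)=0$ for $1\le r\le n-1$ means that $\sum_{j\ne m}\omega_r(D_j)=0$. Hence the increments $\rho_j$ of the $\psi_j$ form the unique solution of
\begin{equation}\label{abel}
\sum_{j\ne0,m}\rho_j\int_{I_j}\eta_r=-\int_{I_0}\eta_r,\qquad r=1,\dots,n-1.
\end{equation}
Together with \eqref{cauchy} this is \eqref{rho}.
\end{proof}

For $m=1$ relation \eqref{abel} is the scattering formula of \cite{VW}. Formula \eqref{rho} is a case of the classical principle that a return map of an integrable flow is generated by an action. The individual actions are singular where the curve degenerates. The function $W_e$ is a combination of them which stays analytic.

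\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{signs}(i) the levels meeting $U_e$ are not critical, so $S$ is defined on $U_e$. By Lemma \ref{signs}(ii) the sets $U_e$ cover all non-critical levels with $J\ne0$. For $m=n$ there are no critical geodesics. For $m=1$ a critical geodesic outside the neck has only one sign in \eqref{mu}, so it is trapped in one of the two directions. It remains to prove \eqref{main}.

{\it Signs on a regular level.} If $a_k\in I_0\cup I_m$, then by \eqref{yk} the function $y_k$ has no zeros on the level in $\Lambda$. If $a_k\in I_j$ with $j\ne0,m$, then $y_k=0$ exactly when $D_j=(a_k,0)$. Near such a line
$$
\mu_j-a_k=O(y_k^2),\qquad w_j=-\partial_za(a_k)\,x_ky_k+O(y_k^2),
$$
and $x_k\ne0$ because $F_k\ne0$. So along a path in the level, $y_k$ changes sign exactly when $D_j$ passes through $(a_k,0)$. A line with all $y_k\neq0$ is determined by the $D_j$ and the signs of the $y_k$.

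Let $\iota_j$ change the sign of the coordinates with $a_k\in I_j$. These reflections commute with all our flows. For $j\ne0,m$ the time-one flow of $\mathcal A_j$ adds $1$ to $\psi_j$. So it adds $1$ to $\varphi_j$ and restores the other $\varphi_i$, whence
\begin{equation}\label{iota}
\exp X_{\mathcal A_j}=\iota_j,\qquad j\ne0,m.
\end{equation}

{\it The formula on a regular level.} Take a geodesic whose asymptotic directions $y^\pm$ have no zero coordinates; such geodesics are dense. Let $N_k$ be the number of zeros of $x_k(s)$. They are simple, and $x_k\sim sy_k^\pm$ as $s\to\pm\infty$. So
$$
\sgn(y_k^+y_k^-)=(-1)^{N_k+1}.
$$
Since $x_k^2=\hat G(a_k)/\partial_za(a_k)$, we have $N_k=1$ if $a_k\in I_0$ and $N_k=0$ if $a_k\in I_m$. If $a_k\in I_j$ with $j\ne0,m$, then $N_k$ is the number of passages of $D_j$ through $(a_k,0)$.

Now apply to the incoming asymptote the time-one flow of $\mathcal A_1+\dots+\mathcal A_n$. By Proposition \ref{shift} it produces the same increment of $\psi$, and hence of $\varphi\in\mathbb R^{n-1}$, as the geodesic. It multiplies $\sgn y_k$ by $(-1)^{N_k}$ if $a_k\notin I_0$, and by $1$ if $a_k\in I_0$. Comparing the signs we find
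$$
S=\prod_{j=1}^n\iota_j\circ\exp X_{\mathcal A_j}.
$$
By \eqref{iota} any factor with $j\ne m$ may be omitted. We keep those $j$ for which $I_j$ lies between $0$ and $e$. They include $j=m$, since $eJ<0$ and $\Phi_e>0$. The product of the corresponding $\iota_j$ is $\sigma_e$, and the sum of the $\mathcal A_j$ is $W_e$. This proves \eqref{main} on regular levels.

{\it The general case.} Let the diagonal matrix $A$ vary, and consider the manifold of pairs $(A,\ell)$ with $\ell\in U_e$. The pairs on regular levels are dense in it. Indeed, for distinct $a_k$ the discriminant of $P$ is an analytic function on $\Lambda$ which is not identically zero. It cannot vanish on a whole component, since the coordinate reflections permute the components of $C\cong S^{m-1}\times S^{n-m}$ transitively.

Take the semicircle from $0$ to $e$ as the path in \eqref{main}. The function $\Phi_z/z$ has neither zeros nor poles on it, the ends included. So $W_e$ is an analytic function of $A$ and $h$. By density the $h_r$ Poisson commute for every $A$. Hence the flow of $W_e$ preserves the compact levels of $h$, is complete in $U_e$, and depends continuously on $(A,\ell)$. The map $S$ is continuous in $(A,\ell)$ as well, and $\sigma_e$ is locally constant. So \eqref{main} holds for all pairs.
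\end{proof}

\section{Quasi-momentum and crossing numbers}

The function \eqref{kappa} is the comb map of Marchenko and Ostrovskii \cite{MO}. It was applied to the billiards on ellipsoids by Abenda and Grinevich \cite{AG}, who also use a bilinear relation of the kind proved below.

We recall its properties. Choose $\sqrt T$ holomorphic in the upper half-plane and positive for $u>E_{2n}$. A real polynomial satisfying the $n$ gap conditions has a zero inside each gap. So $q$ exists, is unique up to a factor, and has exactly one simple zero in each gap. Consequently $q/\sqrt T$ has the same sign on all the {\it bands} $(E_{2i},E_{2i+1})$ and $(E_{2n},\infty)$.

The substitution $u=\varepsilon/z$ maps $I_m$ to $(-\infty,E_0]$ and the other $I_j$ to the gaps, with $I_0$ going to the gap which has an end at $0$. So the normalisation $\kappa(0)=1$ is possible. It is convenient to count $(-\infty,E_0]$ as a gap from now on. Then:
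\begin{itemize}
\item on the bands $\kappa$ is real and strictly increasing;
\item on each gap $\re\kappa$ is constant, and $\im\kappa\ne0$ in its interior.
\end{itemize}
Let $\kappa_j$ be the value of $\re\kappa$ on the image of $I_j$. Thus $\kappa_0=1$ and $\kappa_m=0$.

\begin{Lemma}\label{bil}
We have $\rho_j=\kappa_j$ for $j\ne0,m$.
\end{Lemma}

\begin{proof}
In the upper half of the $u$-plane, $\eta_r$ is a constant multiple of $u^{n-1-r}du/\sqrt T$. Hence $\kappa\eta_r=O(|u|^{-2})du$, and its integral over the real axis vanishes. On the bands $\kappa\eta_r$ is imaginary, and on the gaps $\eta_r$ is real. Taking the real part gives $\sum_j\kappa_j\int_{I_j}\eta_r=0$, which is the system \eqref{abel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(i)]
By Proposition \ref{shift}, each component of a regular level in $\Lambda$ is a Liouville torus covering the product of the ovals. Its invariant probability measure projects to $d\psi$.

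If $a_k$ lies in $I_0$ or $I_m$, we have seen that $N_k$ equals $1$ or $0$ respectively, as required. Otherwise $a_k\in I_j$ with $j\ne0,m$. Let $\varphi^*$ be the coordinate of the point $(a_k,0)\in\alpha_j$. The function $g(\psi)=\lfloor\varphi_j(\psi)-\varphi^*\rfloor-\psi_j$ is bounded and periodic. Since $\varphi_j$ increases along a geodesic, for almost every incoming value of $\psi$
\begin{equation}\label{count}
N_k=\rho_j+g(\psi+\rho)-g(\psi).
\end{equation}
So the mean of $N_k$ is $\rho_j=\kappa_j=\kappa(\varepsilon/a_k)$. The same argument with $g=\varphi_j-\psi_j$ gives the mean number of oscillations of $\mu_j$. The bound $N_k\le1$ for $Ja_k<0$ is part of Lemma \ref{dich}.
\end{proof}

Put $\rho_0=1$ and $\rho_m=0$. Then the mean of $N_k$ is $\rho_k$ if $F_k>0$ and $\rho_{k+1}$ if $F_k<0$. The monotonicity of $\kappa$ gives
\begin{equation}\label{order}
\begin{aligned}
0&=\rho_m<\rho_{m-1}<\dots<\rho_0=1<\rho_n<\dots<\rho_{m+1} &&\text{if }J>0,\\
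0&=\rho_m<\rho_{m+1}<\dots<\rho_n<\rho_0=1<\rho_1<\dots<\rho_{m-1} &&\text{if }J<0.
\end{aligned}
\end{equation}
For example, let $J>0$ and $k<m$. Transmission through $x_k=0$ has probability one only for $k=0$, $F_0>0$, and probability zero only for $k=m-1$, $F_{m-1}<0$. These two cases are exhaustive precisely when $m=1$. In all other cases transmitted and reflected geodesics both fill a positive part of each torus.

\section{The twist property}

We now prove Theorem \ref{C}(ii). A chamber is open, because the $h_r$ are independent on regular levels by Proposition \ref{shift}. Within a chamber the $n+2$ branch points $0,\varepsilon/a_k$ are fixed and keep their places in the sequence $E_i$. Only the other $n-1$ move. The function $\kappa$ and the rotation numbers depend analytically on them.

\begin{prop}
The differential of the map $c\mapsto\rho$ is invertible on every regular level.
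\end{prop}

\begin{proof}
We use the variation of the quasi-momentum, as in the theory of isoperiodic deformations \cite{GS,AG}. Suppose that a variation $\delta c$ gives $\delta\rho=0$. Near a branch point
$$
\kappa=\kappa(E_i)+\sqrt{u-E_i}\,\chi_i(u),
$$
with $\chi_i$ holomorphic and $\chi_i(E_i)\ne0$. The first term has zero variation. So at fixed $u$
$$
\delta\kappa=-\frac{\chi_i(u)\,\delta E_i}{2\sqrt{u-E_i}}+\sqrt{u-E_i}\,\delta\chi_i(u).
$$
Both $\delta\kappa$ and $\sqrt T$ are real on the bands and imaginary on the gaps. Thus $Q=\sqrt T\,\delta\kappa$ is continuous and real on the axis, and it is $O(|u|^{n+1})$ at infinity. By reflection $Q$ is a polynomial of degree at most $n+1$. Moreover $Q(E_i)$ is a non-zero multiple of $\delta E_i$. So $Q$ vanishes at the $n+2$ fixed points, whence $Q=0$ and all $\delta E_i=0$.
\end{proof}

\begin{prop}
The map $c\mapsto\rho$ is injective on each chamber.
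\end{prop}

\begin{proof}
Let $\kappa$ and $\tilde\kappa$ belong to two levels of one chamber with the same $\rho$. It suffices to show that $f=\kappa-\tilde\kappa$ vanishes identically, since $\kappa$ determines its branch points. Suppose that it does not. The function $f$ has a convergent expansion in half-integer powers at every real point and at infinity. So it has finitely many zeros in the closed upper half-plane. We follow $\arg f$ counterclockwise along the boundary of a large upper half-disc, with small indentations above the real zeros.

{\it The axis.} Let $\Delta_0<\dots<\Delta_n$ and $\tilde\Delta_0<\dots<\tilde\Delta_n$ be the closed gaps of the two levels. Every band has an end of the form $\varepsilon/a_k$, which is fixed. Hence $E_{2i}<\tilde E_{2i+1}$ and $\tilde E_{2i}<E_{2i+1}$, so $\Delta_i\cap\tilde\Delta_l=\emptyset$ for $i\ne l$.

On $\Delta_i\cap\tilde\Delta_i$ the function $f$ is imaginary, and outside all gaps it is real. In both cases $\arg f$ is constant between the zeros. What remains are the interiors of the sets $\Delta_i\setminus\tilde\Delta_i$ and $\tilde\Delta_i\setminus\Delta_i$. They form at most $n-1$ intervals, because at most $n-1$ ends differ.

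In the interior of $\Delta_i\setminus\tilde\Delta_i$ we have $\im f=\im\kappa\ne0$. Also $\re f\ne0$ there, since $\re\tilde\kappa$ takes the value $\re\kappa|_{\Delta_i}$ only on $\tilde\Delta_i$. The other case is symmetric. So on each of these intervals $f$ stays in one open quadrant. Their total contribution is at most $(n-1)\pi/2$.

{\it The indentations.} Every real zero has order at least $1/2$, so it contributes at most $-\pi/2+o(1)$. The $n+2$ fixed branch points are among the zeros.

{\it The large arc.} Since $f=O(|u|^{1/2})$, it contributes at most $\pi/2+o(1)$.

The total increment of $\arg f$ is therefore at most
$$
\big((n-1)-(n+2)+1\big)\frac\pi2+o(1)=-\pi+o(1).
$$
By the argument principle it is non-negative, which is a contradiction.
\end{proof}

This completes the proof of Theorem \ref{C}. By \eqref{rho}, the Hessian of $W_e$ in the action variables is non-degenerate on every regular torus.

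\section{One-sheeted hyperboloids}

We first deduce the main theorem of \cite{VW}, with equal semi-axes now allowed.

\begin{Corollary}
Let $m=1$, and consider a geodesic not contained in the neck. If $F_0>0$ it passes from one end of $\mathcal H$ to the other. If $F_0<0$ it returns to the same end without meeting the neck. If $F_0=0$ it does not meet the neck, and in exactly one direction it converges exponentially to a geodesic of the neck.
\end{Corollary}

\begin{proof}
At a point of the neck such a geodesic has $y_0\ne0$ and $F_0=y_0^2G_{a_0}>0$. So for $F_0\le0$ it does not meet the neck. The case $F_0=0$ now follows from Theorem \ref{A} and \eqref{mu}. For $F_0\ne0$ the geodesic scatters, which settles the case $F_0<0$.

Let $F_0>0$. The function $y_0$ has no zeros on $\Lambda$, so flows on $\Lambda$ preserve its sign. In Theorem \ref{B} take $e$ slightly larger than $a_0$ if $J>0$, and $e>a_n$ if $J<0$. Then $\sigma_e$ does not affect $y_0$, so $y_0^+y_0^->0$. For $J=0$ this inequality is obvious. Hence $x_0$ has opposite signs at the two ends.
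\end{proof}

Now let $n=2$ and $a_0<0<a_1<a_2$. There is one parameter $c=c_1$, and by \eqref{abel} the rotation number is
$$
\rho(c)=\int_{-\infty}^{\min(a_0,c)}\frac{|z|\,dz}{\sqrt{P(z)}}\ \bigg/\int_{\max(a_1,c)}^{a_2}\frac{z\,dz}{\sqrt{P(z)}}.
$$
Here $\psi$ is a monotone function of $\varphi$, so the count \eqref{count} equals $\lfloor\rho\rfloor$ or $\lceil\rho\rceil$. For $c<a_1$ one circuit of $\alpha_2$ is a half-turn about the axis, and the mean number of full turns is $\rho/2$. (In the corresponding formula of the arXiv version of \cite{VW} the two periods appear to be interchanged.) Let
$$
\alpha=2\int_{a_1}^{a_2}\sqrt{z/|a(z)|}\,dz.
$$
By \eqref{yk} this is the length of a component of $C$, that is, the angle of the asymptotic cone.

\begin{prop}
On $(-\infty,a_0)$ the function $\rho$ strictly increases from $2\pi/\alpha$ to $\infty$. On $(a_0,a_1)$ it strictly decreases from $\infty$ to $0$, with $\rho(0)=1$. On $(a_1,a_2)$ it strictly increases from $0$.
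\end{prop}

\begin{proof}
By Theorem \ref{C}(ii), $\rho$ is strictly monotone on each of the four intervals into which $a_0,0,a_1$ divide $(-\infty,a_2)$. It is continuous at $0$, so $\rho(0)=1$ by \eqref{order}. As $c\to a_0$ only the numerator diverges, and as $c\to a_1$ only the denominator does. As $c\to-\infty$, the substitution $z=ct$ shows that the numerator is asymptotic to
$$
|c|^{-1/2}\int_1^\infty\frac{dt}{t\sqrt{t-1}}=\pi|c|^{-1/2},
$$
while the denominator is asymptotic to $|c|^{-1/2}\alpha/2$.
\end{proof}

In particular, on every level of reflected geodesics the mean number of turns exceeds $\pi/\alpha$, and this bound is sharp.

\section{Concluding remarks}

For $1<m<n$ there are scattering geodesics on the critical level, where no $e$ is admissible. Since $S$ is continuous, it is given there by a limit of \eqref{main}, but we have not found a closed expression for this limit. We have also not determined the images of the chambers in Theorem \ref{C}(ii) for $n\ge3$.

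The quantum and pseudo-Euclidean problems raised in \cite{VW} are not treated here. For the first of them Theorem \ref{B} suggests that the eigenvalues of the scattering matrix have, up to sign, the leading semiclassical phase $W_e/\hbar$, evaluated on the Bohr--Sommerfeld tori of $\Lambda$. We leave this as a question.

\end{document}
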